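# The exact mixing rate for the Kolmogorov and Yaglom limits of critical spatial branching processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horton, Kyprianou, Martín-Chávez, Powell and Rivero proved Kolmogorov's estimate and Yaglom's theorem for critical non-local branching particle systems and superprocesses. They assume that the mean semigroup converges exponentially fast, uniformly in the starting point. We show that pointwise convergence at rate $o(1/t)$ suffices, without their uniform second moment and coercivity assumptions. This rate is exact: an ergodic Markov motion satisfies Kolmogorov's estimate for all critical binary branching rates if and only if its $\beta$-mixing coefficient is $o(1/t)$. We also treat infinite variance, where the threshold is $o(t^{-1/\alpha})$, and show that the gamma limit with immigration needs no rate at all.

## 1. Setting

Let $E$ be a Lusin space. All sets and functions are measurable. Write $\mu(f)=\int f\,d\mu$, and $\|\lambda\|=\sup_{|f|\le1}|\lambda(f)|$ for a signed measure $\lambda$. The process $X$ is either of the two studied in [9].

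**Particle systems.** Particles move independently according to a Markov process, possibly killed. A particle at $x$ branches at a bounded rate $\beta(x)$. It is replaced by $N$ particles at random positions $x_1,\dots,x_N$, where $\sup_x\mathcal E_xN<\infty$. For $g\ge0$ put $g^\circ=g\wedge1$ and

$$U_tg(x)=1-\mathbb E_{\delta_x}\prod_{y\in X_t}(1-g^\circ(y)),$$

$$A[g](x)=\beta(x)\mathcal E_x\Big[\prod_i(1-g^\circ(x_i))-1+\sum_ig^\circ(x_i)\Big],\qquad V[g](x)=\beta(x)\mathcal E_x\sum_{i\ne j}g(x_i)g(x_j).$$

**Superprocesses.** Put $g^\circ=g$ and define $U_t$ by $\mathbb E_\mu e^{-X_t(g)}=e^{-\mu(U_tg)}$. Let $A$ be the nonlinear part of the branching mechanism. With the local and non-local jumps collected in one kernel $\Gamma$,

$$A[g](x)=c(x)g(x)^2+\int\big(e^{-\nu(g)}-1+\nu(g)\big)\Gamma(x,d\nu),\qquad V[g](x)=2c(x)g(x)^2+\int\nu(g)^2\,\Gamma(x,d\nu).$$

In both cases let $T_tf(x)=\mathbb E_{\delta_x}X_t(f)$ and $u_t=U_t\infty$. Thus $u_t(x)$ is $\mathbb P_{\delta_x}(X_t\ne0)$ for particles and $-\log\mathbb P_{\delta_x}(X_t=0)$ for superprocesses.

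We assume criticality throughout, in the following form.

**(E)** There are a function $\varphi:E\to(0,\infty)$ and a finite measure $m$ with $T_t\varphi=\varphi$, $mT_t=m$, $m(\varphi)=1$ and
$$\rho_t(x):=\|\delta_xT_t-\varphi(x)m\|\longrightarrow0\quad\text{for each }x\in E.$$

Neither $\varphi$ nor $1/\varphi$ need be bounded. The measure $m$ is called $\tilde\varphi$ in [9].

Put $\rho_t(\mu)=\|\mu T_t-\mu(\varphi)m\|$. An *initial state* is a finite measure $\mu\neq0$ (a counting measure for particles) with $\mu(\varphi)<\infty$ and $\rho_t(\mu)\to0$. Every nonempty finite particle configuration is one. We write $\|\cdot\|_1$ for the norm of $L^1(m)$, and

$$\sigma^2=m(V[\varphi])\in[0,\infty],\qquad D[g]=m(A[g]),\qquad\Psi(z)=D[z\varphi],\qquad a_t=m(u_t).$$

Statements about survival use one more condition.

**(G)** There are $t_0>0$ and $L\in[1,\infty)$ with $u_{t_0}\le L$.

This is automatic for particles. For superprocesses it is necessary if $\mathbb P_\mu(X_t\ne0)$ is to tend to $0$ for all finite $\mu$, as it does in the conclusions of [3, 9]. Indeed, if (G) fails, choose $y_n$ with $u_n(y_n)\ge2^n$. Then $\mu=\sum2^{-n}\delta_{y_n}$ has $\mu(u_t)=\infty$ for every $t$.

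## 2. Results

### 2.1 What was known

Theorems 1 and 2 of Horton, Kyprianou, Martín-Chávez, Powell and Rivero [9], which extend [6, 14], give

$$t\,\mathbb P_\mu(X_t\ne0)\to\frac{2\mu(\varphi)}{\sigma^2},\qquad\mathbb E_\mu\big[e^{-X_t(f)/t}\,\big|\,X_t\ne0\big]\to\frac1{1+\frac12\sigma^2m(f)}\tag{1}$$

for bounded $f\ge0$. Their hypotheses are:

- (H1) the second moments of the offspring law are bounded uniformly in $x$;
- (H2) $\varphi$ is bounded, and $\sup_x\rho_t(x)/\varphi(x)\le Ke^{-\varepsilon t}$ for $t\ge0$;
- (H3) extinction is almost sure;
- (H4) $m(V_M[g])\ge\delta\, m(g)^2$ for all bounded $g\ge0$, for some $\delta>0$ and some truncation $V_M$ of $V$.

Essentially the same hypotheses underlie the recent invariance principle of Horton and Powell [10].

A second line of work uses the uniform two-sided bound $\delta_xT_t=(1+o(1))\varphi(x)m$. Under it, particle systems were treated with minimal moment conditions by Hering [7], and with infinite variance in [1, 8]. Ren, Song and Sun [13] treated superprocesses with stable branching. Cardona-Tobón, Kyprianou and Martín-Chávez [3] extended Slack's infinite variance theorem [16] to both classes above. They assume the two-sided bound, bounded $\varphi$, regular variation of $\Psi$ and a uniform moment of order $1+\delta$.

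The closest result without uniformity that I know is due to de Raphélis [4]. He proves Kolmogorov's estimate for finite variance Galton–Watson trees with countably many types. He assumes $o(t^{-2})$ tail bounds for the tree stopped on returning to a fixed type. The analogous condition on lifetimes, and the different behaviour when it fails, are known for age-dependent processes [5, 15, 17]. These results rely on exact regeneration, and they foreshadow the threshold found here. The hypotheses of [4] involve more than the mean semigroup, and we do not claim to contain that theorem.

### 2.2 What is new

**Theorem 1.** *Assume (E), (G), and $\rho_t(x)=o(1/t)$ for $m$-a.e. $x$. Let $\mu$ be an initial state with $\rho_t(\mu)=o(1/t)$. Then the first limit in (1) holds for every value $\sigma^2\in[0,\infty]$. If $0<\sigma^2<\infty$, the second holds for every bounded $f\ge0$.*

Thus (H1) and (H4) are removed, and (H3) is removed for particles and replaced by (G) for superprocesses. Of (H2), only a pointwise rate $o(1/t)$ remains. For example, the theorem covers Ornstein–Uhlenbeck particles with critical binary branching at any bounded rate. There $\sup_x\rho_t(x)=2$ for all $t$.

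To include infinite variance we use the following condition.

**(R)** $\Psi$ is finite and positive near $0$, and regularly varying at $0$ with index $1+\alpha$, where $0<\alpha\le1$. In addition, one of the following holds.

- **(R1)** $D[z_n\varphi1_{E_n}]\sim\Psi(z_n)$ whenever $z_n\to0$ and $E_n\uparrow E$.
- **(R2)** $\varphi$ is bounded, $\sup_x\rho_t(x)/\varphi(x)\to0$ as $t\to\infty$, and $\sup_xA[z\varphi](x)/(z\varphi(x))\to0$ as $z\to0$.

Condition (R1) says that $\Psi$ is not carried by ever rarer types. Example 2 shows that regular variation alone is not enough.

Under (R) there is a continuous positive function $q(t)\to0$, regularly varying with index $-1/\alpha$, such that
$$\alpha t\,\Psi(q(t))\sim q(t);$$
see [2, Theorem 1.5.12]. If $0<\sigma^2<\infty$, then (R) holds automatically, with $\alpha=1$ and $q(t)=2/(\sigma^2t)$ (see §3).

Put $v_s(\theta)=\theta(1+s\theta^\alpha)^{-1/\alpha}$ and consider three statements.

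- **(Kol)** $\ \mathbb P_\mu(X_t\ne0)\sim\mu(\varphi)q(t)$.
- **(Yag)** $\ \mathbb E_\mu[e^{-q(t)X_t(f)}\mid X_t\ne0]\to1-v_1(m(f))$ for all bounded $f\ge0$.
- **(Kol′)** $\ \|u_t/q(t)-\varphi\|_1\to0$.

**Theorem 2.** *Assume (E), (G) and (R).*

*(i) For every initial state $\mu$, we have $\liminf\mathbb P_\mu(X_t\ne0)/q(t)\ge\mu(\varphi)$, and (Kol) is equivalent to (Yag).*

*(ii) The following are equivalent: (Kol′); $a_t\sim q(t)$; the family $(u_{2t}/a_t)_{t\ge t_0}$ is uniformly integrable with respect to $m$.*

*(iii) Each of the following implies (Kol′):*

- *(a) $\rho_t/q(t)\to0$ in $m$-measure;*
- *(b) $\delta_xT_s\le K\varphi(x)m$ for some $s,K$ and all $x$;*
- *(c) $\sigma^2<\infty$, and $D[g]\ge m(\kappa g^2)$ for all $0\le g\le1$, where $\kappa\ge0$ and $m(1/\kappa)<\infty$.*

*(iv) If (Kol′) holds, then (Kol) and (Yag) hold for every initial state $\mu$ such that $\rho_t(\mu)=o(q(t))$, or such that $\mu T_s\le Km$ for some $s,K$. If also $\sigma^2<\infty$, they hold for $\mu=\delta_x$ and $m$-a.e. $x$.*

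Case (b) contains the theorems of [3], because their moment assumption gives $A[z\varphi]\le Kz^{1+\delta}\varphi$ for small $z$, hence (R2).

Case (c) needs no rate. For local branching with $\sigma^2<\infty$ it follows from (H4). Indeed, then $V_M[g]=\kappa g^2$, and testing (H4) with $g=n\wedge(1/\kappa)$ gives $m(1/\kappa)<\infty$. Also $A[g]$ dominates a constant multiple of $V_M[g]$ for $g\le1$.

The next theorem shows that the rate in (a) is the exact condition on a Markov mean semigroup. Let $\xi$ be a conservative Borel right process on $E$, with semigroup $P_t$ and invariant probability $\pi$. Assume that $\rho_t(x)=\|\delta_xP_t-\pi\|\to0$ for each $x$. Put $\bar\rho(t)=\pi(\rho_t)$, which is twice the $\beta$-mixing coefficient of $\xi$.

Fix $\alpha\in(0,1]$. For a set $C$ with $\pi(C)>0$, let $X^C$ be the particle system with motion $\xi$, branching rate $1_C$ and local offspring generating function $s+(1-s)^{1+\alpha}/(1+\alpha)$. For $\alpha=1$ this is critical binary branching.

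**Theorem 3.** *The following are equivalent.*

- *(a) $\bar\rho(t)=o(t^{-1/\alpha})$.*
- *(b) (Kol′) holds for every process with mean semigroup $P_t$ that satisfies (G) and (R) with $\Psi(z)\asymp z^{1+\alpha}$.*
- *(c) (Kol′) holds for every $X^C$.*

*For $\alpha=1$ they are also equivalent to each of the following.*

- *(d) $\rho_t(x)=o(1/t)$ for $\pi$-a.e. $x$.*
- *(e) Every $X^C$ satisfies (Kol), or equivalently (Yag), from $\pi$-a.e. starting point.*

Finally, let $Y$ be the process with immigration defined in [9]. Clusters $\nu$ arrive with intensity $dt\,\Upsilon(d\nu)$, and for superprocesses there is also continuous immigration with intensity $\upsilon$. Put $I(g)=\upsilon(g)+\int\nu(g)\Upsilon(d\nu)$, with $\upsilon=0$ for particles, and suppose $I\ne0$.

**Theorem 4.** *Assume only (E) and $0<\sigma^2<\infty$. Let $0\le f\le K\varphi$ with $m(f)>0$, and start $Y$ from any initial state or from $0$. If $I(\varphi)<\infty$, then $Y_t(f)/t$ converges in law to the gamma distribution with shape $2I(\varphi)/\sigma^2$ and scale $\sigma^2m(f)/2$. Otherwise $Y_t(f)/t\to\infty$ in probability.*

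This extends [9, Theorem 3], which assumes (H1) and (H2). Indeed, (H2) at $t=0$ forces $\inf\varphi>0$, so in that setting every bounded $f$ is at most a multiple of $\varphi$.

**Method.** Integrating the evolution equation against $m$ is classical [1, 7, 9]. The usual next step is to prove that $u_t/(a_t\varphi)\to1$ uniformly, which can fail here. We work in $L^1(m)$ instead. Conservation of mass turns a pointwise lower bound on $T_tu_t$ into an $L^1$ upper bound (Lemma 10). Subadditivity then gives the sharp constant directly (Lemma 9).

## 3. Preliminaries

**The nonlinear semigroup.** The maps $U_t$ form a monotone semigroup, and
$$U_tg\le T_tg,\qquad U_t(g+h)\le U_tg+U_th.\tag{2}$$
For superprocesses, subadditivity follows from the Lévy–Khintchine representation of $U_t$ [11, Chapter 2]. For particles, it holds because the partial derivatives of $1-\prod(1-s_i)$ on $[0,1]^n$ are nonnegative and nonincreasing in every coordinate.

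By (2), $U_tg\le U_th+T_t|g-h|$, so $U_t$ is a contraction for $\|\cdot\|_1$. Also $u_t$ is nonincreasing in $t$, and $u_{t+s}=U_su_t\le T_su_t$.

We use the standard evolution equation [9, §5]
$$U_tg+\int_0^tT_{t-s}A[U_sg]\,ds=T_tg^\circ.\tag{3}$$
It extends from bounded $g$ to all $g\ge0$ by monotone convergence. Integrating against $m$ gives
$$m(U_tg)+\int_0^tD[U_sg]\,ds=m(g^\circ).\tag{4}$$

**The functional $D$.** It is monotone and supermodular:
$$D[g]+D[h]\le D[g\vee h]+D[g\wedge h].\tag{5}$$
For particles, this is because $\prod(1-s_i)-1+\sum s_i$ has nonnegative first and second partial derivatives on $[0,1]^n$. For superprocesses, it is because $e^{-y}-1+y$ is increasing and convex.

Taylor's formula and Fatou's lemma give, for finite-valued $g\ge0$,
$$D[zg]\le\tfrac12z^2m(V[g]),\qquad\lim_{z\to0}z^{-2}D[zg]=\tfrac12m(V[g])\in[0,\infty].\tag{6}$$
Suppose $0<\sigma^2<\infty$. Then $\Psi(z)\sim\sigma^2z^2/2$. If $z_n\to0$ and $E_n\uparrow E$, then for each $k$
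$$\liminf_nz_n^{-2}D[z_n\varphi1_{E_n}]\ge\tfrac12m(V[\varphi1_{E_k}]),$$
and the right side increases to $\sigma^2/2$. So (R1) holds.

**The mean semigroup.** Put
$$\eta_t(x)=\sup_{0\le f\le\varphi}|T_tf(x)-m(f)\varphi(x)|\le\varphi(x).$$
Split $f=f\wedge K+(f-K)^+$, and note that
$$T_t(\varphi-K)^+=\varphi-T_t(\varphi\wedge K)\le m((\varphi-K)^+)\varphi+K\rho_t.$$
This gives $\eta_t\le2K\rho_t+m((\varphi-K)^+)\varphi$ for every $K$. Hence $\eta_t\to0$ pointwise, and $\eta_t/\varphi\to0$ uniformly under (R2).

We use one result on Markov chains [12, Theorems 14.2.5 and 14.3.4]. *Let $P$ be an aperiodic positive Harris kernel with invariant law $\pi$, and let $F\ge1$ satisfy $\pi(F)<\infty$. Then there is a set $E_0$ with $\pi(E_0)=1$ such that*
$$\sum_n\sup_{|g|\le F}|P^ng(x)-P^ng(y)|<\infty\quad\text{for all }x,y\in E_0.$$

Apply this to $P(x,dy)=T_1(x,dy)\varphi(y)/\varphi(x)$, with $\pi=\varphi m$ and $F=1+1/\varphi$. Since $\eta_n\to0$, this chain converges in total variation from every point, so it is aperiodic and positive Harris. We obtain a set $E_0$ of full $m$-measure such that
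$$\sum_{n\ge0}d_n(x,y)<\infty\quad(x,y\in E_0),\qquad\text{where }d_t(x,y)=\Big\|\frac{\delta_xT_t}{\varphi(x)}-\frac{\delta_yT_t}{\varphi(y)}\Big\|.\tag{7}$$
Theorem 1 does not use (7).

**Lemma 5.** *Let $h\ge0$ be locally bounded on a half-line $[t_0,\infty)$, and let $k>1$. If $h(kt)\le b+o(1)(1+h(t))$ as $t\to\infty$, then $\limsup h\le b$.*

*Proof.* For $t$ at least some $t_1$, we have $h(kt)\le b+1+h(t)/2$. Induction over the intervals $[k^nt_1,k^{n+1}t_1]$ shows that $h$ is bounded. Now take the upper limit in the hypothesis. ∎

## 4. The semigroup on small functions

For $z>0$ put $w^z_t=z^{-1}U_t[z\varphi]$. By (2), $w^z_t\le\varphi$, and therefore $w_t^z$ is nonincreasing in $t$. For fixed $t$ and $x$, dominated convergence gives $w_t^z(x)\to\mathbb E_{\delta_x}X_t(\varphi)=\varphi(x)$ as $z\to0$. Hence
$$\varepsilon_{r,z}:=\eta_r+\varphi-w_r^z\le2\varphi$$
tends to $0$, pointwise and in $L^1(m)$, when first $z\to0$ and then $r\to\infty$.

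Under (R2), $\varepsilon_{r,z}/\varphi\to0$ uniformly in the same iterated limit. Indeed, for small $z$, equation (3) gives
$$\varphi-w_r^z\le r\varphi\,\sup_x\frac{A[z\varphi](x)}{z\varphi(x)}.$$

**Lemma 6.** *If $0\le f\le K\varphi$, then*
$$|z^{-1}U_r[zf]-m(f)\varphi|\le K\varepsilon_{r,Kz}.\tag{8}$$
*Moreover, let $z_n\to0$, $t_n\to\infty$, $0\le f_n\le K\varphi$ and $h_n=z_n^{-1}U_{t_n}[z_nf_n]$. Then $h_n/\varphi-m(h_n)\to0$ pointwise. Under (R2) the convergence is uniform.*

*Proof.* By (2), $U_r[Kz\varphi]\le U_r[zf]+zT_r(K\varphi-f)$. Therefore
$$0\le T_rf-z^{-1}U_r[zf]\le K(\varphi-w_r^{Kz}).$$
Together with $|T_rf-m(f)\varphi|\le K\eta_r$, this proves (8).

Now apply (8) to $f=z_n^{-1}U_{t_n-r}[z_nf_n]\le K\varphi$, and also integrate the resulting inequality against $m$. We get
$$|h_n-m(h_n)\varphi|\le K\varepsilon_{r,Kz_n}+Km(\varepsilon_{r,Kz_n})\varphi.$$
Let $n\to\infty$ and then $r\to\infty$. ∎

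**Lemma 7.** *Assume (R). Let $z_n\to0$ and $0\le h_n\le\varphi$. Suppose $h_n/\varphi$ converges to a constant $\theta$, pointwise in case (R1) and uniformly in case (R2). Then $D[z_nh_n]/\Psi(z_n)\to\theta^{1+\alpha}$.*

*Proof.* Fix $\delta>0$ and let
$$E_n=\{x:|h_k(x)/\varphi(x)-\theta|\le\delta\text{ for all }k\ge n\}.$$
Then $E_n\uparrow E$, and in case (R2) $E_n=E$ eventually. In both cases $D[\lambda z_n\varphi1_{E_n}]\sim\lambda^{1+\alpha}\Psi(z_n)$ for each $\lambda>0$.

Monotonicity, and (5) applied to $z_nh_n$ and $z_n\varphi1_{E_n}$, give
$$D[(\theta-\delta)^+z_n\varphi1_{E_n}]\le D[z_nh_n]\le\Psi((\theta+\delta)z_n)+\Psi(z_n)-D[z_n\varphi1_{E_n}].$$
Divide by $\Psi(z_n)$, and let $n\to\infty$ and then $\delta\to0$. ∎

**Proposition 8.** *Assume (R). Let $0\le f_t\le K\varphi$ with $m(f_t)\to\theta$. Then, for every $s>0$ and $x\in E$,*
$$U_{st}[q(t)f_t](x)/q(t)\longrightarrow v_s(\theta)\varphi(x).$$

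*Proof.* Put $\tau(z)=z/(\alpha\Psi(z))$, which tends to infinity as $z\to0$. Let $B_z(s)=m(w^z_{s\tau(z)})$. By (4),
$$B_z(s)=B_z(0)-\frac1\alpha\int_0^s\frac{D[zw^z_{l\tau(z)}]}{\Psi(z)}\,dl.$$
The integrand lies in $[0,1]$, and $B_z(0)\to1$. So every sequence $z_n\to0$ has a subsequence along which $B_{z_n}$ converges locally uniformly, to $B$ say.

By Lemmas 6 and 7, the integrand then converges to $B(l)^{1+\alpha}$ for each $l>0$. Thus $B'=-B^{1+\alpha}/\alpha$ and $B(0)=1$. It follows that $B_z(s)\to(1+s)^{-1/\alpha}$ locally uniformly as $z\to0$.

Write $q=q(t)$. If $\theta>0$, then $t/\tau(\theta q)\to\theta^\alpha$. Hence, for fixed $r$,
$$m(U_{st-r}[\theta q\varphi])/q\to v_s(\theta).$$
This is trivially true for $\theta=0$ as well. By contraction and (8),
$$q^{-1}\big\|U_{st}[qf_t]-U_{st-r}[\theta q\varphi]\big\|_1\le Km(\varepsilon_{r,Kq})+|m(f_t)-\theta|.$$
Letting $t\to\infty$ and then $r\to\infty$ gives $m(U_{st}[qf_t])/q\to v_s(\theta)$. Lemma 6 gives the pointwise statement. ∎

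## 5. Survival: proofs of Theorems 1 and 2

In the next two lemmas we assume (G) but not (R). There $q$ is any continuous positive function that is regularly varying with index $-1/\alpha$, and
$$z_t=a_t+q(t)\qquad(t\ge t_0).$$

**Lemma 9.** *Suppose that, for each $\theta>0$,*
$$m(U_t[\theta q(t)\varphi])\le q(t)\quad\text{for all large }t,\tag{9}$$
*and that*
$$\lim_{K\to\infty}\limsup_{t\to\infty}m\big((u_{2t}/z_t-K\varphi)^+\big)=0.\tag{10}$$
*Then $\limsup a_t/q(t)\le1$.*

*Proof.* Fix $k\ge3$ and $K,\theta>0$. Put $s=(k-2)t$ and $n=\lceil Kz_t/(\theta q(s))\rceil$. Then
$$u_{2t}\le n\,\theta q(s)\varphi+(u_{2t}-Kz_t\varphi)^+.$$
Apply $U_s$ and integrate. By (2) and (9), for large $t$,
$$a_{kt}\le nq(s)+m\big((u_{2t}-Kz_t\varphi)^+\big)\le q(s)+z_t\Big[\frac K\theta+m\big((u_{2t}/z_t-K\varphi)^+\big)\Big].$$
Choosing first $K$ and then $\theta$ large shows that $a_{kt}\le q((k-2)t)+o(z_t)$.

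The function $h(t)=a_t/q(t)$ is locally bounded on $[t_0,\infty)$ by (G), and it satisfies
$$h(kt)\le\Big(\frac k{k-2}\Big)^{1/\alpha}+o(1)(1+h(t)).$$
Apply Lemma 5 and let $k\to\infty$. ∎

Condition (10) holds whenever $(u_{2t}/z_t)$ is uniformly integrable. This follows from $(f-K\varphi)^+\le(f-M)^++(M-K\varphi)^+$, since $m$ is finite and $\varphi>0$.

**Lemma 10.** *If $\rho_t/q(t)\to0$ in $m$-measure, then (10) holds.*

*Proof.* For $t\ge t_0$ we have $u_{2t}\le T_tu_t$ and $|T_tu_t-a_t\varphi|\le L\rho_t$. The functions $T_tu_t$ and $a_t\varphi$ have the same integral $a_t$. Hence
$$m\big((u_{2t}-a_t\varphi)^+\big)\le m\big((T_tu_t-a_t\varphi)^+\big)=m\big((a_t\varphi-T_tu_t)^+\big)\le z_t\,m\Big(\varphi\wedge\frac{L\rho_t}{q(t)}\Big).$$
The last integral tends to $0$ by dominated convergence. ∎

### Proof of Theorem 2

**(i)** We have $u_t\ge U_t[\theta q(t)\varphi]$, and $v_1(\theta)\uparrow1$ as $\theta\to\infty$. So Proposition 8 gives
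$$\liminf_{t\to\infty}u_t(x)/q(t)\ge\varphi(x)\quad\text{for all }x.\tag{11}$$
In both models the branching property gives
$$1-e^{-\mu(u_t)}\le\mathbb P_\mu(X_t\ne0)\le\mu(u_t).\tag{12}$$
The lower bound in (i) now follows from Fatou's lemma.

Let $f\ge0$ be bounded and write $q=q(t)$. Put
$$f_t=(1-e^{-qf})/q\ \text{ for particles},\qquad f_t=f\ \text{ for superprocesses}.\tag{13}$$
Then $f_t\le f$ and $f_t\to f$. As in (12), $\mathbb E_\mu[1-e^{-qX_t(f)}]$ lies between $1-e^{-y_t}$ and $y_t$, where $y_t=\mu(U_t[qf_t])$. By (2),
$$0\le\frac{y_t-\mu(U_t[q(f_t\wedge K\varphi)])}q\le\mu T_t(f-K\varphi)^+\longrightarrow\mu(\varphi)\,m\big((f-K\varphi)^+\big).$$
Apply Proposition 8 and dominated convergence to $f_t\wedge K\varphi$, then let $K\to\infty$. This gives $y_t/q\to\mu(\varphi)v_1(m(f))$. Therefore
$$\mathbb E_\mu\big[1-e^{-qX_t(f)}\,\big|\,X_t\ne0\big]=\frac{\mu(\varphi)q(t)}{\mathbb P_\mu(X_t\ne0)}\big(v_1(m(f))+o(1)\big).$$
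So (Kol) implies (Yag). Taking $f=1$ gives the converse.

**(ii)** By (11) and dominated convergence, $m((\varphi-u_t/q(t))^+)\to0$. Hence (Kol′), $a_t\sim q(t)$ and $\limsup a_t/q(t)\le1$ are equivalent.

Proposition 8 gives (9), because $v_1(\theta)<1$. By Lemma 9, condition (10) therefore implies (Kol′). In particular, so does uniform integrability of $(u_{2t}/a_t)$.

Conversely, (Kol′) gives $u_t/a_t\to\varphi$ in $L^1(m)$. These functions dominate $u_{2t}/a_t$ and are uniformly bounded for $t$ in compact subsets of $[t_0,\infty)$. So $(u_{2t}/a_t)$ is uniformly integrable.

**(iii)** It suffices to check (10). Case (a) is Lemma 10. In case (b), $u_{2t}\le T_su_t\le Ka_t\varphi$ for $t\ge s$.

In case (c), equation (4) and the Cauchy–Schwarz inequality give, for a.e. $t\ge t_0$,
$$-a_t'=D[u_t]\ge D[u_t/L]\ge L^{-2}m(\kappa u_t^2)\ge\frac{a_t^2}{L^2m(1/\kappa)}.$$
Hence $a_t=O(1/t)$. Integrating over $[t,2t]$ also gives $t\,m(\kappa u_{2t}^2)\le L^2a_t$. Thus $m(\kappa(tu_{2t})^2)\le K$ for some constant $K$, and
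$$m(tu_{2t}1_B)\le\big(K\,m(1_B/\kappa)\big)^{1/2}\quad\text{for every set }B.$$
So $(tu_{2t})$ is uniformly integrable. Since $z_t\ge2/(\sigma^2t)$, (10) follows.

**(iv)** We first show that in each of the three cases there is a $K$ with
$$\inf_{s\le t}\|(\mu T_s-Km)^+\|=o(q(t)).\tag{14}$$
This is immediate in the first two cases.

In the third, let $x\in E_0$ and $\pi=\varphi m$. By (7) there is a set $B$ with $\pi(B)>0$ on which $\sum_nd_n(x,\cdot)$ is bounded. Since $\int_B\pi(dy)\,\delta_yT_n/\varphi(y)\le mT_n=m$, we have
$$\Big\|\Big(\frac{\delta_xT_n}{\varphi(x)}-\frac m{\pi(B)}\Big)^+\Big\|\le\frac1{\pi(B)}\int_Bd_n(x,y)\,\pi(dy).$$
The right side is summable in $n$, so its minimum over $t/2\le n\le t$ is $o(1/t)$. This proves (14).

Now fix $\delta\in(0,1)$ and put $t'=(1-\delta)t$. For every $s\le\delta t$,
$$u_t\le T_su_{t'}\le q(t')\varphi+T_s(u_{t'}-q(t')\varphi)^+.$$
Hence, for large $t$,
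$$\mu(u_t)\le q(t')\mu(\varphi)+K\|u_{t'}-q(t')\varphi\|_1+L\inf_{s\le\delta t}\|(\mu T_s-Km)^+\|.$$
By (Kol′) and (14), $\limsup\mu(u_t)/q(t)\le(1-\delta)^{-1/\alpha}\mu(\varphi)$. Let $\delta\to0$ and use (12) and (i). ∎

### Proof of Theorem 1

**Case $0<\sigma^2<\infty$.** Apply Theorem 2(iii)(a) and (iv) with $q(t)=2/(\sigma^2t)$. Replacing $f$ by $\sigma^2f/2$ in (Yag) gives the second limit in (1).

**Case $\sigma^2=0$.** By (4) and (6), $m(w_t^z)=m(w_0^z)$, which tends to $1$ as $z\to0$. Lemma 6 with $z=t^{-1/2}$ gives $\liminf t^{1/2}u_t(x)\ge\varphi(x)$. By Fatou's lemma and (12), $t\,\mathbb P_\mu(X_t\ne0)\to\infty$.

**Case $\sigma^2=\infty$.** We claim that $m(w_t^{\lambda/t})\to0$ for each $\lambda>0$. Suppose not. By Lemma 6 there are $t_n\to\infty$ and $\delta>0$ such that $h_n=w_{t_n}^{\lambda/t_n}\to2\delta\varphi$ pointwise. The sets $E_k=\{h_n\ge\delta\varphi\text{ for all }n\ge k\}$ increase to $E$. With $\zeta_n=\lambda/t_n$, (6) gives
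$$\liminf_n\zeta_n^{-2}D[\zeta_nh_n]\ge\sup_k\tfrac12\delta^2m(V[\varphi1_{E_k}])=\infty.$$
On the other hand, (4) and the monotonicity of $w^z_t$ in $t$ give $t_nD[\zeta_nh_n]\le\zeta_n$. That is, $\zeta_n^{-2}D[\zeta_nh_n]\le1/\lambda$, a contradiction.

The claim shows that (9) holds for $q(t)=b/t$, for every $b>0$. Lemmas 9 and 10 then give $ta_t\to0$. Finally,
$$\mu(u_{2t})\le\mu T_tu_t\le\mu(\varphi)a_t+L\rho_t(\mu)=o(1/t),$$
and (12) completes the proof. ∎

## 6. Necessity of the rate: proof of Theorem 3

For $X^C$ we have $T_t=P_t$, $\varphi=1$, $m=\pi$, and $A[g]=1_Cg^{1+\alpha}/(1+\alpha)$ for $0\le g\le1$. So (R) holds through (R1), and $q(t)$ is a constant multiple of $t^{-1/\alpha}$.

The implication (a)⇒(b) is Theorem 2(iii)(a), and (b)⇒(c) is clear. By Egorov's theorem and the monotonicity of $\rho_t$ in $t$, there is a set $C$ with
$$\pi(C)>0,\qquad\rho^C(t):=\sup_{y\in C}\rho_t(y)\to0.\tag{15}$$
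So (c)⇒(a) follows from the next lemma.

**Lemma 11.** *If $C$ satisfies (15) and $X^C$ satisfies (Kol′), then $\bar\rho(t)=o(t^{-1/\alpha})$.*

*Proof.* Attach to $\xi$ a clock that rings at rate $1_C(\xi_s)$. Let
$$p_t(x)=\mathbf E_x\exp\Big(-\int_0^t1_C(\xi_s)\,ds\Big)$$
be the probability of no ring by time $t$. A particle that has not branched is alive, so $p_t\le u_t$.

*Step 1: $\pi(p_t)=o(q(t))$.* The Markov property gives $1-p_t=\int_0^tP_{t-s}(1_Cp_s)\,ds$. Integrating against $\pi$,
$$\tfrac t2\,\pi(1_Cp_t)\le\int_{t/2}^t\pi(1_Cp_s)\,ds\le\pi(p_{t/2})\le a_{t/2}.$$
Thus $\pi(1_Cp_t)=o(q(t))$.

Put $g_t=p_t\wedge q(t)$. For $y\in C$ and fixed $s$,
$$p_t(y)\ge p_{t+s}(y)\ge e^{-s}P_sg_t(y)\ge e^{-s}\big(\pi(g_t)-\rho^C(s)q(t)\big).$$
Integrating over $C$ gives $\limsup\pi(g_t)/q(t)\le\rho^C(s)$ for every $s$, so $\pi(g_t)=o(q(t))$. Also $\pi(p_t-g_t)\le\|u_t-q(t)\|_1=o(q(t))$ by (Kol′).

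*Step 2.* At the first ring, $\xi$ is in $C$. Conditioning on that ring gives $\rho_{2t}(y)\le\rho^C(t)+2p_t(y)$ for all $y\in E$.

The signed measure $\lambda=\delta_xP_t-\pi$ has total mass zero, so
$$\delta_xP_{3t}-\pi=\int\lambda(dy)\,(\delta_yP_{2t}-\pi).$$
Hence $\rho_{3t}(x)\le\rho^C(t)\rho_t(x)+2P_tp_t(x)+2\pi(p_t)$. Integrating,
$$\bar\rho(3t)\le\rho^C(t)\bar\rho(t)+4\pi(p_t).\tag{16}$$
By Step 1, Lemma 5 applies to $h(t)=t^{1/\alpha}\bar\rho(t)$ with $b=0$. ∎

Now let $\alpha=1$. Here $d_t(x,y)=\|\delta_xP_t-\delta_yP_t\|$ is nonincreasing in $t$. So (7) gives $t\,d_t(x,y)\to0$ for $x,y\in E_0$.

**(a)⇒(d).** For $x\in E_0$ we have $t\rho_t(x)\le t\rho_t(y)+t\,d_t(x,y)$. As a function of $y$, the right side tends to $0$ in $\pi$-measure. Hence $t\rho_t(x)\to0$.

**(d)⇒(e).** This is Theorem 1.

**(e)⇒(a).** Fix $x_0\in E_0$. Choose $K$ so large that $C=\{y:\sum_{n\ge0}d_n(x_0,y)\le K/2\}$ has positive measure. For $y,y'\in C$,
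$$\int_0^\infty d_t(y,y')\,dt\le K,\qquad d_t(y,y')\le K/t.$$
In particular $\rho^C(t)\le\rho_t(x_0)+K/t$, so (15) holds. By Lemma 11 and Theorem 2(ii), it suffices to prove that $a_t\sim q(t)=2/(\pi(C)t)$ for $X^C$.

By (e) and bounded convergence, $a_t\to0$. Put $M(t)=\sup_Cu_t$. Since $u_{2t}\le P_tu_t$, we have $M(2t)\le a_t+\rho^C(t)\to0$.

Equation (3) reads
$$u_t=1-\tfrac12\int_0^tP_{t-s}(1_Cu_s^2)\,ds.$$
By (e) there is a point $y'\in C$ with $u_t(y')=O(1/t)$. Subtract the equations at $y\in C$ and at $y'$, and split the integral at $t/2$. This gives
$$M(t)\le O(1/t)+KM(t/2)^2+\frac{2K}t\int_0^{t/2}M(s)^2\,ds.\tag{17}$$
Let $S(t)=\sup_{s\le t}s^{2/3}M(s)$. By (17),
$$t^{2/3}M(t)\le o(1)+2K\Big[M(t/2)+t^{-1/3}\int_0^ts^{-2/3}M(s)\,ds\Big]S(t).$$
The bracket tends to $0$ because $M$ does. So $S$ is bounded, and $M(t)=O(t^{-2/3})$. Substituting this back into (17) gives $M(t)=O(1/t)$.

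Dominated convergence and (e) now give $\pi(1_Cu_s^2)\sim\pi(C)q(s)^2$. By (4),
$$a_t=\tfrac12\int_t^\infty\pi(1_Cu_s^2)\,ds\sim q(t).\qquad∎$$

## 7. Immigration: proof of Theorem 4

For particles and superprocesses respectively, put
$$H[g]=\int\Big(1-\prod_{y\in\nu}(1-g(y))\Big)\Upsilon(d\nu),\qquad H[g]=\upsilon(g)+\int(1-e^{-\nu(g)})\,\Upsilon(d\nu).$$
Let $q=2/(\sigma^2t)$ and define $f_t$ by (13). The Laplace functional of $Y$ is [9, §5]
$$\mathbb E_\mu e^{-qY_t(f)}=\mathbb E_\mu e^{-qX_t(f)}\cdot\exp\Big(-\frac2{\sigma^2}\int_0^1\frac{H[U_{st}[qf_t]]}q\,ds\Big).$$
The first factor tends to $1$, because $\mathbb E_\mu X_t(f)\le K\mu(\varphi)$.

By Proposition 8, $U_{st}[qf_t]/q$ converges pointwise to $v_s(m(f))\varphi$, and it is at most $K\varphi$. The integrands defining $H[g]$ lie between $1-e^{-\nu(g)}$ and $\nu(g)$. Use dominated convergence if $I(\varphi)<\infty$, and Fatou's lemma otherwise. In both cases
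$$\int_0^1\frac{H[U_{st}[qf_t]]}q\,ds\longrightarrow I(\varphi)\int_0^1\frac{m(f)}{1+s\,m(f)}\,ds=I(\varphi)\log(1+m(f)).$$
Replacing $f$ by $\theta\sigma^2f/2$, with $\theta>0$, gives
$$\mathbb E_\mu e^{-\theta Y_t(f)/t}\to\big(1+\tfrac12\theta\sigma^2m(f)\big)^{-2I(\varphi)/\sigma^2},$$
where the limit is $0$ if $I(\varphi)=\infty$. ∎

## 8. Two examples

**Example 1: $O(1/t)$ is not enough.** This is a Markovian version of the long-lived individuals of [15, 17]. Let $E=\{0,1,2,\dots\}$ and $\gamma>0$. The motion jumps from $0$ to $k\ge1$ at rate $k^{-2-\gamma}$, and from $k$ to $0$ at rate $1/k$. Then $\pi(k)=\pi(0)k^{-1-\gamma}$.

We claim that $\bar\rho(t)\asymp t^{-\gamma}$. The lower bound follows from $\rho_t(k)\ge e^{-1}-\pi(k)$ for $k\ge t$. For the upper bound, note that $\rho_{2t}(k)\le\rho_t(0)+2e^{-t/k}$ for $k\geq1$. The proof of (16) then gives $\bar\rho(3t)\le\rho_t(0)\bar\rho(t)+O(t^{-\gamma})$, and Lemma 5 applies. In particular $\rho_t(k)\le\bar\rho(t)/\pi(k)=O(t^{-\gamma})$ for every $k$.

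Add critical binary branching at rate one at the site $0$. For $\gamma>1$, Theorem 1 applies, although (H2) and (H4) both fail.

Conversely, suppose (Kol) holds from $0$. Then $u_t\to0$ everywhere, and (4) gives $a_t=\frac12\pi(0)\int_t^\infty u_s(0)^2ds\sim q(t)$. Lemma 11 then forces $\gamma>1$. So for $\gamma=1$ we have $\rho_t(k)=O(1/t)$ for every $k$, and both limits in (1) fail for $\mu=\delta_0$.

**Example 2: regular variation of $\Psi$ is not enough.** Let $E=\{2,3,\dots\}$ and $\pi(k)\propto k^{-1-\alpha}$, with $0<\alpha<1$. At rate one a particle jumps to an independent sample from $\pi$. Also at rate one, a particle at $k$ branches locally, into $k$ particles with probability $1/k$ and into none otherwise.

Then $\varphi=1$, $m=\pi$ and $\rho_t\le2e^{-t}$. Moreover $A[g](k)=A_k(g(k))$, where
$$A_k(y)=\frac{(1-y)^k-1+ky}k.$$
A Riemann sum shows that $\Psi(z)$ is asymptotic to a positive multiple of $z^{1+\alpha}$.

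Suppose that $u_t(k)\sim q(t)$ for every $k$. By (3),
$$u_t(k)=\bar u_t-\int_0^te^{-(t-s)}A_k(u_s(k))\,ds,$$
where $\bar u_t$ does not depend on $k$. Taking $k=2$ shows that $\bar u_t\sim q(t)$.

For $k\ge4/q(t)$ we have $A_k(y)\ge y-q(t)/4$. Since $u_s\ge u_t$, this gives $(2-e^{-t})u_t(k)\le\bar u_t+q(t)/4$. So, for large $t$, all these $k$ satisfy $u_t(k)\le\frac23\bar u_t$. By convexity of $A_k$, there is a $\delta>0$ such that, for large $t$,
$$D[u_t]\le\Psi(\bar u_t)-\tfrac13\sum_{k\ge4/q(t)}\pi(k)A_k(\bar u_t)\le(1-\delta)\Psi(q(t)).$$
Hence $a_t=\int_t^\infty D[u_s]\,ds\le(1-\delta+o(1))q(t)$, which contradicts Fatou's lemma. So (Kol) fails from some site, even though mixing is uniform and exponential.
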